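\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\capa}{\mathrm{cap}}

\title{Truthful and Envy-Free Division of Random Items\\ with Welfare Loss $\widetilde O(1/n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of many indivisible items, without money, among $n$ agents whose additive values are drawn i.i.d. Halpern, Psomas, and Zhang gave dominant-strategy incentive compatible (DSIC) mechanisms that obtain about $0.745$ of the optimal expected welfare, and $1/2$ of it if the outcome must also be envy-free with high probability.

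We replace both constants by $1-O(\log^3 n/n)$. Our mechanism is deterministic, allocates every item, and is envy-free with high probability. It does not depend on the distribution, and its welfare guarantee is uniform over all distributions. As in the earlier mechanisms, each item has an agent whose report does not affect it. Every mechanism with this property loses an $\Omega(1/n)$ fraction of the welfare, so our rate is optimal in this class up to logarithmic factors. We also show that, for every $n$, envy-freeness can be added to any DSIC mechanism at a vanishing cost in welfare.
\end{abstract}

\section{Introduction}

How well can indivisible items be divided when agents may lie and no money changes hands? In the worst case, not well. Already for two additive agents, deterministic truthful mechanisms have a very restricted form and cannot ensure envy-freeness up to one item \citep{abcm}.

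\citet{hpz} showed that random instances are more forgiving. With i.i.d.\ values and many items, letting the agents pick fixed numbers of items one after another is truthful, and it performs as well as a stopping rule in the i.i.d.\ prophet problem. For two agents they proved that the resulting ratio, $(2+\sqrt2)/4$, is the best possible. For general $n$ they obtained $\beta\approx0.745$, or $1/2$ together with envy-freeness, and they left open whether $\beta$ can be improved. In contrast, Bayesian incentive compatibility (BIC) costs nothing in the limit: it suffices to give each item to the agent who ranks it best.

Sequential picking loses a constant fraction of the welfare because an early agent's options ignore what later agents want. To avoid this loss we let every agent's options depend on the reports of the others. The difficulty is that the agents then choose simultaneously, and their choices must be disjoint on \emph{every} profile of reports. In this paper we show that disjointness can be enforced at a cost of nearly $1/n$.

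\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is a deterministic DSIC mechanism that allocates all items, is envy-free with high probability, and obtains a
\[
1-O\!\left(\frac{\log^3 n}{n}\right)
\]
fraction of the optimal expected welfare once the number of items is large. One mechanism serves all distributions. Neither the hidden constant nor the number of items needed for the welfare bound depends on the distribution. The bound therefore covers distributions that vary with $n$, including those that hold sequential picking to $\beta$.

Our mechanism has \emph{sinks}: for each item there is an agent whose report has no effect on who receives it. The picking mechanisms of \citet{hpz} have sinks too. Every such mechanism loses at least a $1/(2n+4)$ fraction of the welfare on some distribution (Theorem~\ref{thm:sink}), so the optimal loss in this class is $\widetilde\Theta(1/n)$. We do not prove this lower bound on the loss for DSIC mechanisms without sinks.

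Fairness comes from a separate reduction that works for every $n$ (Lemma~\ref{lem:sym}). In particular, it raises the envy-free guarantee from $1/2$ to $\beta-\varepsilon$ for small $n$ as well (Corollary~\ref{cor:beta}).

\subsection{Related Work}

\paragraph{Asymptotic Fair Division.}
\citet{dickerson} showed that random instances with many items admit envy-free allocations. \citet{gns} find such allocations with a randomized mechanism that is truthful in expectation. The closest work to ours is that of \citet{hpz}. We use their model, and the allocation that we aim for is the one produced by their BIC ranking rule. \citet{hmp} study agents who arrive online, and prove an asymptotically tight ratio of about $0.7059$ for egalitarian welfare. Our mechanism is offline, and each agent receives a $1/n$ share of its welfare guarantee in expectation.

\paragraph{Mechanisms without Money.}
Several of our ingredients are standard. Offering each agent a menu that depends only on the other reports is the usual route to dominant strategies \citep{hammond}. Replacing prices by quotas over many decisions is due to \citet{js}, who work with Bayesian incentives. \citet{cgg} obtain truthfulness by withholding resources. Handing the surplus to an ignored agent is a classical way to balance a budget \citep{gl}. For neutral deterministic mechanisms with money, \citet{ns} show that such a sink is necessary and costs order $1/n$. One step of our proof moves an agent to the front of a list, an operation familiar from self-organizing lists \citep{st}.

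\section{Model}

There are $n\ge2$ agents and $m$ items. Agent $i$ has value $v_{i,j}\ge0$ for item $j$, and $v_i(S)=\sum_{j\in S}v_{i,j}$. The values are independent draws from a distribution $\D$. Following \citet{hpz}, we call $\D$ \emph{valid} if it is nonnegative, bounded, and atomless. For independent $X_1,X_2,\ldots\sim\D$, write $\mu=\E[X_1]$ and $\OPT_n=\E[\max_{i\le n}X_i]$.

A \emph{mechanism} maps each profile of nonnegative reports deterministically to a partition $(A_1,\dots,A_n)$ of the items. A \emph{partial mechanism} outputs disjoint bundles that need not cover the items. Either is \emph{DSIC} if no agent can gain by misreporting, whatever her values and whatever the others report.

A mechanism is an \emph{$\alpha$-approximation} if $\E[\sum_i v_i(A_i)]\ge\alpha\, m\,\OPT_n$ under truthful reports. An allocation is \emph{envy-free} if $v_i(A_i)\ge v_i(A_k)$ for all $i,k$. The phrase ``with high probability'' refers to $m\to\infty$ with $n$ and $\D$ fixed.

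\section{DSIC Mechanisms}

\subsection{Mechanisms with Sinks}

A mechanism \emph{has sinks} if for each item there is an agent whose report never affects who receives that item. In a picking sequence, the last agent is a sink for every item. We first show what sinks cost.

\begin{theorem}\label{thm:sink}
For every $n\ge2$ there is a valid distribution under which no mechanism with sinks is a $\bigl(1-\frac1{2n+4}\bigr)$-approximation, for any $m$.
\end{theorem}

The distribution has a rare, very large value, as in the two-agent bound of \citet{hpz}. The mechanism cannot react when the sink is the one who draws it.

\begin{proof}
Fix an item and condition on the values of all agents but its sink. The recipient is now determined, and the sink's expected value is $\mu$. So the item contributes at most $\E[\max(\mu,X_1,\dots,X_{n-1})]$.

Draw a number that equals $1/(2p)$ with probability $p$, equals $1$ with probability $1/2$, and is $0$ otherwise. Add independent uniform noise from $[0,p]$. Then $\mu=1+p/2$, and the bound above is at most $1+p+(n-1)/2$. As $p\to0$ we have $\OPT_n\to n/2+1-2^{-n}$. The ratio of these two quantities tends to
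\[
\frac{n+1}{n+2-2^{1-n}}\le 1-\frac1{2n+3},
\]
so any small enough $p$ will do.
\end{proof}

\paragraph{A Nearly Matching Bound.}
Our main theorem says that this loss is almost achievable, together with truthfulness and fairness.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $n\ge2$ there are a number $m^*$ and a DSIC mechanism with sinks, defined for all $m$, such that for every valid $\D$ the mechanism
\begin{enumerate}[label=(\arabic*),nosep]
\item is a $\bigl(1-C\ln^3 n/n\bigr)$-approximation whenever $m\ge m^*$, and
\item is envy-free with high probability.
\end{enumerate}
\end{theorem}

Most of the work goes into a partial mechanism on a fixed number of items. We complete it and make it fair in Section~\ref{sec:fair}.

\begin{proposition}\label{prop:core}
For all large enough $n$ there are $m_0$ and a DSIC partial mechanism for $n$ agents and $m_0$ items such that, for every valid $\D$ and every agent $i$,
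\[
\E[v_i(A_i)]\ge\Bigl(1-O\Bigl(\frac{\log^3n}{n}\Bigr)\Bigr)\frac{m_0\OPT_n}{n}
\qquad\text{and}\qquad
\E[v_i(A_i)]>\mu\,\E|A_i|.
\]
The hidden constant is absolute.
\end{proposition}

Here is the idea. We group the items into cells according to how the agents other than $i$ rank them. In each cell, agent $i$ gets slightly fewer tokens than the number of items on which she should outrank everybody, and each token buys one item. On random reports this gives disjoint bundles. On other reports she may have a spare token, and spend it on an item that a rival $k$ also takes.

We therefore serve an agent only if the reports of the others look random. Two agents $i$ and $k$ can still both be served while their reports are strongly dependent. To handle this, each agent sits out on a small fraction of the items. If $k$ is served, then $i$'s report looks random on the items where $k$ sits out. We let a spare token move there, to a cell where it buys a slightly better item. That item may be contested too, so the token may move again. Each round of moves involves fewer tokens, and after $O(\log n)$ rounds a tiny private reserve can absorb the rest.

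Agent $i$'s menu cannot know which rival is the problem, and there is not enough room to let tokens move away from all rivals. So $i$ chooses an ordering of the other agents. A token may move away from $k$ only if $k$ precedes everyone who sits out at the token's origin. Under any one ordering, few tokens can move. Yet putting a served agent $k$ first costs nothing. It only stops tokens that originate where $k$ sits out, and $i$ does not want to move those.

\subsection{The Token Mechanism}\label{sec:mech}

Until Section~\ref{sec:fair}, $n$ is larger than a suitable absolute constant. Let
\[
t=\lceil3\ln n\rceil,\qquad J=\lceil\log_2n\rceil,\qquad L=2^{13}t^2J,\qquad \delta=\frac L{n-1}.
\]
Let $\eta$ be the integer power of $2$ in $[16t^2/n,\,32t^2/n)$, and put
\[
\Delta=2^{-J-3}\eta,\qquad G=\{\eta,2\eta,\dots,2^{J-1}\eta\}.
\]
The \emph{grid} is $\{\Delta,2\Delta,\dots,n\}$.

\paragraph{Ranks and blocks.}
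Sort the $m_0$ items by decreasing reported value of agent $i$, breaking ties by index. If item $j$ is in position $r$, its \emph{rank} $\rho_{i,j}$ is $nr/m_0$ rounded up to the grid. Small ranks are good.

There are $m_1$ \emph{main} items, partitioned in advance into \emph{main blocks}. Each main block has a \emph{bench}, which is a set of $L$ agents who receive nothing from it, and a \emph{label}. Every $L$-set of agents is the bench of equally many items. Among the items with a given bench, a fraction $2^{-h}/J$ forms the block with label $(h,d)$, for each $h\in\{1,\dots,J\}$ and $d\in G$. The rest form a block with an empty label. The other $m_0-m_1$ items form further blocks, called vaults, which are defined below.

\paragraph{Cells.}
Fix an agent $i$ and a main block $B$ whose bench $E$ does not contain $i$. Put $t_{ik}=t$ for $k>i$ and $t_{ik}=3t$ for $k<i$. The \emph{view} of an item $j\in B$ records, for each $k\notin E\cup\{i\}$, the rank $\rho_{k,j}$ if it is at most $t_{ik}$, and $\infty$ otherwise. For each possible view, the items of $B$ with that view form a \emph{cell} $c$ of agent $i$. A cell has
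\begin{itemize}[nosep]
\item a bench $E(c)=E$;
\item a set of \emph{rivals} $N(c)$, the agents with a finite entry in the view;
\item a \emph{cutoff} $P(c)$, the minimum of $t$ and all entries of the view;
\item a \emph{weight} $w(c)$, equal to $|B|/n$ times the probability of the view when ranks are independent and uniform on the grid.
\end{itemize}
These data are fixed in advance. Only the contents of the cells depend on reports, and they do not depend on $i$'s report. On random reports we expect $x\,w(c)$ items of $c$ to have rank at most $x$ for $i$.

\paragraph{Tokens, hosts, and vaults.}
A cell $c$ with $P(c)>\eta$ is the \emph{home} of $(P(c)-\eta)w(c)$ tokens. The $r$-th has \emph{depth} $\eta+r/w(c)$. Its \emph{type} is $(P,d)$, where $P=P(c)$ and $d\in G$ is such that the depth lies in $(d,2d]$. Thus $d<P$, and $c$ is home to at most $d\,w(c)$ tokens of this type. The type is \emph{regular} if $P\le t-1$. Given a type, put
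\[
e_h=P-\frac d2\bigl(1-2^{-h}\bigr)\qquad(0\le h\le J).
\]
These are grid points with $e_0=P$, $e_{h-1}-e_h=2^{-h-1}d$, and $e_J>P-d/2$.

For a regular type and $1\le h\le J$, a \emph{tier-$h$ host} is a cell $c$ of agent $i$ with label $(h,d)$ and cutoff $e_h+\eta$. It is home to $e_hw(c)$ tokens of its own, and its \emph{capacity} is $\capa(c)=2^{-h-2}d\,w(c)$. A cell is a host for at most one type and tier. Types that are not regular have no hosts. Write
\[
C_0=d\sum_{c:\,P(c)=P}w(c),\qquad C_h=\sum_{\text{tier-$h$ hosts }c}\capa(c).
\]
There are at most $C_0$ tokens of the type. Let $C_*=C_J$ if the type is regular, and $C_*=C_0$ otherwise. For each type, agent $i$ has a private \emph{vault} $V$ of $8nC_*/d$ items, with weight $w(V)=|V|/n$.

The following estimates are proved in Appendix~\ref{app:est}.

\begin{lemma}\label{lem:est}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
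\item Fix a main block, a cutoff $P<t$, and an agent $k$. Among $i$'s cells in this block with cutoff $P$, those with $k\in N(c)$ carry at most a $4t/n$ fraction of the weight.
\item For a regular type and $1\le h\le J$, we have $C_{h-1}\le32J\,C_h$ and $C_0\le32Jn^2C_h$.
\item The vaults of all agents together contain at most $3m_1/n$ items.
\end{enumerate}
\end{lemma}

\begin{definition}[Plans]\label{def:plan}
A \emph{plan} for agent $i$ consists of an ordering $\sigma$ of the other agents and a \emph{route} for each token. A route is a sequence of cells $c_0,\dots,c_\ell$, where $0\le\ell\le J$ and $c_0$ is the token's home. If $\ell=J$, or if the type is not regular, the route may continue to the vault of the token's type. A token has \emph{departed} if its route makes at least one step. A departed token whose route ends in a cell is a \emph{guest} there. We require the following.
\begin{enumerate}[label=(P\arabic*),nosep]
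\item For $h\ge1$, $c_h$ is a tier-$h$ host for the token's type, and $N(c_h)\cap E(c_0)=\emptyset$.
\item The step into $c_h$ is assigned a \emph{sponsor} in $N(c_{h-1})\cap E(c_h)$, who precedes all of $E(c_0)$ in $\sigma$.
\item At most $\capa(c)$ steps enter a host $c$, and at most $\capa(c)/(16t)$ of them have any given sponsor.
\item The tokens that depart from a cell are its home tokens of least depth. If there are any, the cell has no guests.
\end{enumerate}
A bundle \emph{follows} the plan if it consists of one item of each cell for every route that ends there, and, from the vault $V$ of each type $(P,d)$, of $(P-3d/4)w(V)$ items plus one for every route that ends there.
\end{definition}

At most $C_*=d\,w(V)/8$ routes reach a vault. Hence such a bundle takes at most
\begin{equation}\label{eq:loads}
(e_h+2^{-h-2}d)\,w(c)\ \text{ items from a tier-$h$ host $c$},\qquad (P-5d/8)\,w(V)\ \text{ from a vault $V$},
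\end{equation}
and at most $t\,w(c)$ items from any cell $c$. All bundles of agent $i$ that follow plans have the same size.

\begin{definition}[Token mechanism]
Let $\epsilon=\Delta/(2n)$. Agent $i$ is \emph{served} if, for every block $B$ (main or vault) and all grid points $(x_k)_{k\ne i}$,
\[
\bigl|\{j\in B:\rho_{k,j}=x_k\text{ for all }k\ne i\}\bigr|\in(1\pm\epsilon)\,|B|\,(\Delta/n)^{n-1}.
\]
An agent who is not served receives nothing. The \emph{menu} of a served agent consists of all bundles that follow some plan. She receives a bundle of largest reported value in her menu. Ties are broken in favor of the smallest sum of positions, and then by a fixed rule.
\end{definition}

All sizes and weights are rational multiples of $m_1$. We choose $m_1\ge n^3$ so that the block sizes, $m_0\Delta/n$, and $\Delta w/(16t)$ for every weight $w$ are integers. We also take it so large that, on independent uniformly random rankings, all agents are served with probability at least $1-n^{-5}$. This is possible by Chebyshev's inequality. The number of tests depends only on $n$, and each count has mean $|B|(\Delta/n)^{n-1}$ and is a sum of pairwise negatively correlated indicators.

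Each cell of a served agent has at least $(1-\epsilon)n\,w(c)\ge t\,w(c)$ items. Her menu is therefore nonempty, as she can leave all tokens at home. Neither her menu nor whether she is served depends on her own report. So truthful reporting is a dominant strategy, and it remains to show that the bundles are disjoint.

\subsection{Feasibility}

In this subsection the reports are arbitrary, and $i\ne k$ are two served agents. We will use repeatedly that, by the selection rule,
\begin{equation}\label{eq:opt}\tag{$*$}
\text{no bundle in $i$'s menu arises from $A_i$ by replacing one item with one of smaller rank.}
\end{equation}
For a cell or vault $c$ of agent $i$ and a grid point $x$, let $\kappa(c,x)$ be the number of items $j\in c$ with $\rho_{i,j}\le x$. The next lemma collects what the two tests tell us. It is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}\leavevmode
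\begin{enumerate}[label=(\alph*),nosep]
\item If $c$ is a vault, or a cell with $k\in E(c)$, then $|\kappa(c,x)-x\,w(c)|\le\Delta w(c)/2$.
\item If $c$ is a cell with $k\notin N(c)$, and $x\le t$, then $\kappa(c,x)\le(x+\eta/4)w(c)$.
\item If $c$ is a cell with $k\notin N(c)\cup E(c)$, and $k>i$, then $\kappa(c,3t)\ge t\,w(c)$.
\end{enumerate}
\end{lemma}

Fix a plan that $A_i$ follows. We first show that tokens stay at home wherever $k$ is on the bench.

\begin{lemma}\label{lem:home}
No token departs from a cell $c$ with $k\in E(c)$.
\end{lemma}

\begin{proof}
Otherwise, take the deepest token that has departed from $c$. Let its type be $(P,d)$, and put $x=P-d+\Delta\le t$. Its depth exceeds $d$, so by (P4) fewer than $(P-d)w(c)$ routes end in $c$. By Lemma~\ref{lem:count}(a), $c$ contains an item $j\notin A_i$ of rank at most $x$.

Suppose that the token ends in a tier-$h$ host $c'$. By (P4), all home tokens of $c'$ are present, so $A_i$ has more than $e_hw(c')$ items of $c'$. By (P1) we have $k\notin N(c')$, and Lemma~\ref{lem:count}(b) gives
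\[
\kappa(c',x)\le(P-d+\Delta+\eta/4)\,w(c')\le(P-d/2)\,w(c')\le e_hw(c').
\]
If instead it ends in a vault $c'$, then $A_i$ has more than $(P-3d/4)w(c')$ items there, and this number is at least $\kappa(c',x)$ by Lemma~\ref{lem:count}(a).

In both cases $A_i$ contains an item $j'\in c'$ of rank greater than $x$. Sending the token home preserves (P1)--(P4) and lets $i$ replace $j'$ by $j$. This contradicts \eqref{eq:opt}.
\end{proof}

Next we show that, whatever the plan, there is room for one more token on $k$'s benches.

\begin{lemma}\label{lem:room}
Fix a regular type, a tier $1\le h\le J$, and a bench $E_0$. Some tier-$h$ host $c$ has $k\in E(c)$ and $N(c)\cap E_0=\emptyset$, and can accept one more step sponsored by $k$ without violating (P3).
\end{lemma}

\begin{proof}
Let $Z$ be the set of tier-$h$ hosts with $k\in E(c)$. Each cutoff carries the same fraction of the weight in every block. Hence, when the hosts are weighted by capacity, the bench is a uniformly random $L$-subset of the agents other than $i$. The same holds for the cells counted in $C_0$. In particular, $Z$ has total capacity $\delta C_h$. A host in $Z$ can fail in three ways. We show that each accounts for capacity at most $\delta C_h/4$.

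\emph{It has a rival in $E_0$.} By Lemma~\ref{lem:est}(a), these hosts have capacity at most $L\cdot(4t/n)\cdot\delta C_h\le\delta C_h/4$.

\emph{Its limit for sponsor $k$ is reached.} A step into tier $h$ sponsored by $k$ leaves a cell that has $k$ as a rival. By (P3) and Lemma~\ref{lem:est}(a), there are at most $(4t/n)C_{h-1}$ such steps. By Lemma~\ref{lem:est}(b), these hosts have capacity at most
\[
16t\cdot\frac{4t}n\cdot32J\,C_h=\frac{L}{4n}\,C_h\le\frac{\delta C_h}4.
\]

\emph{It is full.} The capacity of the full hosts is at most the number of steps into $Z$. Let $s=\lceil4\ln n/\delta\rceil\le n-1$, and call the first $s$ agents of $\sigma$ \emph{early}. Agent $k$ sponsors at most $\delta C_h/(16t)$ steps into $Z$. Any other agent is on the bench of at most a $\delta$ fraction of $Z$, by capacity, so she sponsors at most $\delta^2C_h/(16t)$. Since $1+s\delta\le2+4\ln n\le2t$, agent $k$ and the early agents together sponsor at most $\delta C_h/8$ steps.

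By (P2), a token with a sponsor who is not early has no early agent on its home bench. The number of such tokens is at most
\[
(1-\delta)^sC_0\le n^{-4}\cdot32Jn^2C_h\le\delta C_h/8.
\]
Each of them makes at most one step into $Z$. So there are at most $\delta C_h/4$ steps into $Z$ in all.
\end{proof}

Together, these two lemmas show that $i$ never takes an item on which a served rival outranks her.

\begin{lemma}\label{lem:safe}
If $j\in A_i$ lies in a cell $c$ with $k\in N(c)$, then $\rho_{i,j}<P(c)$.
\end{lemma}

\begin{proof}
Suppose that $\rho_{i,j}\ge P(c)$. Move $k$ to the front of $\sigma$. This can violate (P2) only for a departed token with $k$ on its home bench, and by Lemma~\ref{lem:home} there is none. So we still have a plan.

If $c$ has a guest, choose one. Otherwise choose the home token of least depth that is still in $c$. In either case $k$ is not on the token's home bench $E_0$; for a guest this follows from (P1). Let $(P,d)$ be its type. We extend its route by one step.

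Suppose first that the type is regular and $c=c_{h-1}$ with $h\le J$. Then $P(c)\ge e_{h-1}$. Move the token, with sponsor $k$, to the host $c'$ given by Lemma~\ref{lem:room}. Conditions (P1)--(P3) hold. Condition (P4) holds at $c$ by our choice of token, and at $c'$ by Lemma~\ref{lem:home}. By \eqref{eq:loads} and Lemma~\ref{lem:count}(a), $c'$ contains an item outside $A_i$ of rank at most
\[
e_h+2^{-h-2}d+\Delta<e_{h-1}\le\rho_{i,j}.
\]

Otherwise the type is not regular or $c=c_J$, and we move the token to its vault. Here $P(c)>P-d/2$. By \eqref{eq:loads} and Lemma~\ref{lem:count}(a), the vault contains an item outside $A_i$ of rank at most $P-5d/8+\Delta<P-d/2<\rho_{i,j}$.

In both cases the new plan lets $i$ replace $j$ by an item of smaller rank, contradicting \eqref{eq:opt}.
\end{proof}

Two agents might still take the same item while neither counts the other as a rival. The two thresholds $t$ and $3t$ rule this out.

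\begin{lemma}\label{lem:disjoint}
On every profile of reports, the bundles are disjoint.
\end{lemma}

\begin{proof}
Suppose that $j\in A_i\cap A_k$ with $i<k$. Both agents are served. Vaults are private, so $j$ lies in a main block, and neither agent is on its bench. Let $c$ and $c'$ be the cells of $i$ and of $k$ that contain $j$.

We claim that $\rho_{i,j}\le3t$. If $k\in N(c)$, this follows from Lemma~\ref{lem:safe}. Otherwise $|A_i\cap c|\le t\,w(c)\le\kappa(c,3t)$ by Lemma~\ref{lem:count}(c), and the claim follows from \eqref{eq:opt}.

Since $t_{ki}=3t$, we get $i\in N(c')$. Lemma~\ref{lem:safe}, with the roles exchanged, gives $\rho_{k,j}<P(c')\le\min(t,\rho_{i,j})$. But then $k\in N(c)$, and the same lemma gives $\rho_{i,j}<P(c)\le\rho_{k,j}$, a contradiction.
\end{proof}

\subsection{Welfare}

To bound an agent's utility we need only one good bundle in her menu. Her \emph{default bundle} leaves all tokens at home and takes the best-positioned items from each cell and vault. It depends only on the rankings.

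\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Lemma~\ref{lem:disjoint}, the token mechanism is a DSIC partial mechanism. Since $\D$ is atomless, the rankings are independent uniformly random permutations, and they are independent of the agents' sorted value vectors. Let $\pi_r$ be the probability that all agents are served and $i$'s default bundle contains her item in position $r$.

If all agents are served, Lemma~\ref{lem:count}(a) applies to every cell $c$, with any $k\in E(c)$. The default bundle then contains every item of $c$ of rank at most $P(c)-\eta-\Delta$.

Let $x=n(r-1)/m_0$, and suppose that $x\le t-1$. The item in position $r$ is uniformly random and has rank $\rho\le x+\Delta$. It meets the condition above if it lies in a main block whose bench omits $i$ and every other agent gives it a rank greater than $\rho+\eta$. Therefore
\[
\pi_r\ge\frac{m_1}{m_0}\Bigl(1-\frac Ln\Bigr)\Bigl(1-\frac{x+2\eta}n\Bigr)^{n-1}-n^{-5}.
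\]
We have $m_1/m_0\ge1-3/n$ by Lemma~\ref{lem:est}(c). The third factor is at least $(1-3\eta)(1-x/n)^{n-1}$, and $(1-x/n)^{n-1}\ge n^{-4}$. Hence
\[
\pi_r\ge(1-\theta)\Bigl(1-\frac{r-1}{m_0}\Bigr)^{n-1},\qquad\text{where }\ \theta=\frac{L+4}n+3\eta=O\Bigl(\frac{\log^3n}n\Bigr).
\]
Let $\varphi(y)=1-(1-y)^n$, and note that $\varphi((t-1)/n)\ge1-1/n$. Comparing the sum with an integral, we get for every integer $0\le R\le m_0$ that
\begin{equation}\label{eq:prefix}
\sum_{r\le R}\pi_r\ge(1-\theta)\,\frac{m_0}n\,\varphi\Bigl(\min\Bigl\{\frac R{m_0},\frac{t-1}n\Bigr\}\Bigr)\ge(1-\theta)\Bigl(1-\frac1n\Bigr)\frac{m_0}n\,\varphi\Bigl(\frac R{m_0}\Bigr).
\end{equation}

Now fix $z\ge0$ and let $p=\Pr[X_1>z]$. The number $R$ of items that $i$ values above $z$ is $\mathrm{Bin}(m_0,p)$, and it is independent of the rankings. As $\varphi''\ge-n^2$ on $[0,1]$, $\varphi(p)\ge p$, and $m_0\ge n^3$,
\[
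\E[\varphi(R/m_0)]\ge\varphi(p)-\frac{n^2p}{2m_0}\ge\Bigl(1-\frac1n\Bigr)\Pr\Bigl[\max_{k\le n}X_k>z\Bigr].
\]
Insert this in \eqref{eq:prefix} and integrate over $z$. A served agent gets at least the value of her default bundle, so
\[
\E[v_i(A_i)]\ge(1-\theta)(1-1/n)^2\,m_0\OPT_n/n.
\]

For the second inequality, condition on the other agents' values. If $i$ is not served, both sides are zero. If she is served, which has positive probability, then $|A_i|$ equals the size of her default bundle. That bundle takes a fixed number of her best items from each of several fixed sets, and from each vault it takes a nonempty proper subset. Its expected value is thus strictly more than $\mu$ times its size.
\end{proof}

\subsection{Incorporating Fairness}\label{sec:fair}

We obtain fairness by running a mechanism many times with the agents in all possible roles. Let $M$ be a mechanism for $n$ agents and $m_0$ items. For any $m$, define $M^{\mathrm{sym}}$ as follows. Split the items in advance into $\lfloor m/(n!\,m_0)\rfloor$ \emph{rounds}, each made of $n!$ batches of $m_0$ items, and give the remainder to agent $1$. Within a round, run $M$ once on each batch, using each assignment of agents to roles exactly once.

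\begin{lemma}\label{lem:sym}
Suppose that $M$ is DSIC and has expected welfare $Wm_0$ under a valid $\D$. Then $M^{\mathrm{sym}}$ is DSIC and gives every agent expected utility at least $(m-n!\,m_0)W/n$. If $W>\mu$, it is envy-free with high probability.
\end{lemma}

\begin{proof}
Each batch is allocated using only the reports on that batch, so DSIC follows from additivity. In one round, agent $i$ plays each role $(n-1)!$ times, and her expected value for her own items is $n!\,m_0W/n$. Her expected value for all items of the round is $n!\,m_0\mu$. By symmetry, the difference is split equally among the other agents. So her expected value for her own items exceeds her expected value for those of any $k\ne i$ by
\[
n!\,m_0\Bigl(\frac Wn-\frac{\mu-W/n}{n-1}\Bigr)=n!\,m_0\,\frac{W-\mu}{n-1}.
\]
The rounds are i.i.d., and the remainder has bounded value. If $W>\mu$, the law of large numbers and a union bound over pairs complete the proof.
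\end{proof}

Let $M_2$ be the two-item mechanism in which agent $1$ takes her preferred item and agent $2$ gets the other. It is DSIC, has sinks, and has $W>\mu$ for every valid $\D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n$ below an absolute constant, use $M_2^{\mathrm{sym}}$ and take $C$ so large that (1) is vacuous.

For larger $n$, let $M$ run the token mechanism for agents $1,\dots,n-1$ and give all unallocated items to agent $n$. Her report is never used, so $M$ is a DSIC mechanism with sinks, and so is $M^{\mathrm{sym}}$. Her bundle is independent of her values, so $\E[v_n(A_n)]=\mu\,\E|A_n|$. By symmetry, $\OPT_{n-1}\ge(1-1/n)\OPT_n$. Proposition~\ref{prop:core} now gives, for every valid $\D$,
\[
W\ge\bigl(1-O(\log^3n/n)\bigr)\OPT_n\qquad\text{and}\qquad W>\mu.
\]
Apply Lemma~\ref{lem:sym}, and take $m^*=n\cdot n!\,m_0$.
\end{proof}

The reduction is useful for small $n$ too. \citet{hpz} prove that for every $n$ and valid $\D$ there is a DSIC picking mechanism that is a $(\beta-o(1))$-approximation as $m\to\infty$. Here $\beta\approx0.745$ is the i.i.d.\ prophet constant \citep{hk,correa}.

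\begin{corollary}\label{cor:beta}
For every $n\ge2$, valid $\D$, and $\varepsilon>0$, some DSIC mechanism is envy-free with high probability and is a $(\beta-\varepsilon)$-approximation for all large $m$.
\end{corollary}

\begin{proof}
Fix a number of items at which the picking mechanism is a $(\beta-\varepsilon/2)$-approximation. Of this mechanism and $M_2$, take the one with larger expected welfare per item. It has $W>\mu$, so Lemma~\ref{lem:sym} applies.
\end{proof}

\section{Discussion}

With many agents and many items, dominant strategies, envy-freeness, and ignorance of the distribution together cost only an $\widetilde O(1/n)$ fraction of the welfare. Several questions remain.

\paragraph{Mechanisms without Sinks.}
The statement one would most like is that the optimal loss over all DSIC mechanisms is $\Theta(1/n)$. We fall short of it in two ways: our mechanism loses an extra $\log^3n$ factor, and Theorem~\ref{thm:sink} assumes sinks. Not every DSIC mechanism has sinks, as the exchange mechanisms of \citet{abcm} show. We do not know whether avoiding them can help.

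\paragraph{Small Instances.}
We have not optimized constants, and Theorem~\ref{thm:main} improves on Corollary~\ref{cor:beta} only for very large $n$. The tests need a number of items that is at least exponential in $n$, and we make no claim about running time. It would be interesting to obtain the same rate with polynomially many items, and to find the optimal ratio for three agents.

\appendix

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

\begin{proof}
A view has $K=n-1-L$ entries. Let $f(P)$ be the probability that the cutoff is $P$ when the ranks are independent and uniform on the grid. For $P<t$,
\[
f(P)=\int_{P-\Delta}^{P}\frac Kn\Bigl(1-\frac xn\Bigr)^{K-1}dx.
\]
So $f$ is nonincreasing below $t$, and if $P+\eta<t$ then $f(P+\eta)\ge\bigl(1-\frac\eta{n-t}\bigr)^Kf(P)\ge f(P)/2$.

(a) We may assume that $k$ has an entry in the view. The probability that the cutoff is $P$ and $k$ has rank exactly $P$ is $\frac\Delta n\bigl(1-\frac{P-\Delta}n\bigr)^{K-1}\le2f(P)/K$. Given that the cutoff is $P$ and $k$ has a larger rank, that rank is at most $3t$ with probability $(3t-P)/(n-P)\le3t/n$. Finally, $2/K+3t/n\le4t/n$.

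(b) The cells of $i$ have total weight $U=(m_1/n)(1-L/n)$. Thus
\[
C_0=d\,Uf(P),\qquad C_h=\frac{4^{-h-1}}J\,d\,Uf(e_h+\eta).
\]
For a regular type, $e_h+\eta\le P+\eta<t$, so $f(e_h+\eta)\ge f(P)/2$ and $C_0\le8J\,4^hC_h$. This gives $C_0\le32J\,C_1$, and also $C_0\le32Jn^2C_h$ because $4^J\le4n^2$. For $h\ge2$, monotonicity of $f$ gives $C_{h-1}\le4C_h$.

(c) For fixed $d$, the map $P\mapsto e_J+\eta$ is injective, and there are $J$ values of $d$. So one agent's vaults of regular type hold at most $8nU\cdot4^{-J-1}\le2m_1/n^2$ items. Her other vaults hold at most
\[
8nUJ\sum_{P>t-1}f(P)\le8m_1J\Bigl(1-\frac{t-1}n\Bigr)^K=O\Bigl(\frac{m_1J}{n^3}\Bigr)
\]
items, which is at most $m_1/n^2$. Sum over the $n$ agents.
\end{proof}

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

\begin{proof}
(a) Membership in $c$ does not involve the ranks of $k$. Since $k$ is served, summing her tests gives $\kappa(c,x)\in(1\pm\epsilon)x\,w(c)$. Also $\epsilon x\le\Delta/2$.

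(b) If $k\in E(c)$, this follows from (a). Otherwise $k$'s entry in the view is $\infty$. Let $c^+\supseteq c$ consist of the items in the same block whose views agree with that of $c$ in all entries but $k$'s, and put $w^+=w(c)/(1-t_{ik}/n)$. Since $k$ is served, the number of items of $c^+$ with $\rho_{i,j}\le x$ lies in $(1\pm\epsilon)x\,w^+$ for every grid point $x$. For $x\le t$ this gives
\[
\kappa(c,x)\le\frac{1+\epsilon}{1-3t/n}\,x\,w(c)\le\Bigl(x+\frac{4t^2}n\Bigr)w(c)\le\Bigl(x+\frac\eta4\Bigr)w(c).
\]

(c) As in (b), at least $(1-\epsilon)3t\,w^+$ items of $c^+$ have $\rho_{i,j}\le3t$. Since $k>i$, the set $c^+\setminus c$ consists of the items of $c^+$ with $\rho_{k,j}\le t$. Since $i$ is served, there are at most $(1+\epsilon)t\,w^+$ of these. Hence $\kappa(c,3t)\ge(2-4\epsilon)t\,w^+\ge t\,w(c)$.
\end{proof}

\end{document}
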